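\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^{\mathrm T}}
\newcommand{\scrank}{\textnormal{\textsc{Rank}}}
\newcommand{\scinv}{\textnormal{\textsc{Inverse}}}
\newcommand{\scsls}{\textnormal{\textsc{LinSolve}}}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}

\title{Linear Algebraic Problems Need Quadratic Communication\\ in the Number-on-Forehead Model}
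\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n\times n$ matrix over $\F_q$ is the sum of the inputs of several players. Li, Sun, Wang and Woodruff proved tight communication lower bounds for deciding its rank, an entry of its inverse, or a coordinate of the solution of a linear system, when each player sees one summand. We show that these problems remain hard when each of $k$ players sees \emph{all summands but one}. In this number-on-forehead model, distinguishing rank $r\ge k-1$ from any larger rank takes $\Omega(2^{-k}(r-k+2)^2\log q)$ communication, over every finite field and even for quantum protocols with arbitrary entanglement. For every fixed $k$ this determines the complexity for all ranks: it is $\Theta(r^2\log q)$ if $r\ge k-1$ and constant otherwise. We also obtain tight bounds, for fixed $k$, for inversion, for linear systems, and for rank with exponentially small advantage.

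As a consequence, the $s$-player bound $\Omega(sn^2\log q)$ of the message passing model continues to hold when every message is broadcast and may be computed jointly by any constant number of players.
\end{abstract}

\section{Introduction}\label{sec:intro}

\textbf{Multi-player communication} has two standard models. In the \emph{number-in-hand} model, which includes message passing, Player $i$ knows only the input $x_i$. In the \emph{number-on-forehead} (NOF) model of Chandra, Furst and Lipton~\cite{CFL83}, Player $i$ knows every input except $x_i$. The models agree for two players. From three players on, NOF protocols are far more powerful, and two-player hardness says little about them. For instance, $k$ players can evaluate any polynomial of degree less than $k$ over $\F_2$ with $k$ bits, because every monomial is visible to somebody~\cite{HG91}. Between the two models lie the \emph{bounded collusion} protocols of Kumar, Meka and Sahai~\cite{KMS19}, in which each message may depend on any $t$ of the $s$ inputs.

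\textbf{Linear algebra} over finite fields is well understood in the first model. Li, Sun, Wang and Woodruff~\cite{LSWW14} proved that two players need $\Omega(n^2\log p)$ bits, and $s$ message passing players need $\Omega(sn^2\log p)$ bits, to decide whether the sum of their matrices over $\F_p$ has rank $n-1$ or $n$. They deduced the same bounds for inversion and for linear systems. Sherstov and Storozhenko~\cite{SS24} extended the rank bound to every pair of ranks, every finite field, and exponentially small advantage. In both papers the multi-player bounds come from a reduction to two players, which needs each input to be private. We ask whether the hardness survives when the players' knowledge overlaps.

\paragraph{Our Results:}
Let $q$ be any prime power and let $M_n$ be the set of $n\times n$ matrices over $\F_q$. The inputs are matrices in $M_n$, and $z$ denotes their sum. We study the three matrix problems of~\cite{LSWW14}, allowing any gap in the first.
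\begin{itemize}
\item Problem $\scrank_{n,r,r'}$, for $0\le r<r'\le n$: distinguish $\rk z=r$ from $\rk z=r'$.
\item Problem $\scinv_n$: for invertible $z$, decide whether $(z^{-1})_{11}=0$.
\item Problem $\scsls_{n,b}$, for a fixed $b\in\F_q^n\setminus\{0\}$: for invertible $z$, decide whether $(z^{-1}b)_1=0$.
\end{itemize}

\medskip\noindent\emph{Number-on-Forehead Lower Bounds:}
Write $\R^k_\delta$ for $k$-player public-coin NOF complexity with error $\delta$, and $\Q^k_\delta\le \R^k_\delta$ for its quantum analogue with arbitrary prior entanglement. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript indicates otherwise.

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f=\scrank_{n,r,r'}$. If $r\ge k-1$, then
\[
\Q^k_{1/3}(f)=\Omega\!\left(\frac{(r-k+2)^2\log q}{2^k}\right)
\qquad\text{and}\qquad \R^k_{1/3}(f)=O(r^2\log q).
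\]
If $r<k-1$, then $\R^k_{1/3}(f)=O(k\log k)$.
\item Let $f$ be $\scinv_n$ or $\scsls_{n,b}$. If $n>k$, then $\Q^k_{1/3}(f)=\Omega(2^{-k}(n-k)^2\log q)$ and $\R^k_{1/3}(f)=O(n^2\log q)$. If $n\le k$, then $\R^k_{1/3}(f)=O(k\log k)$.
\end{enumerate}
\end{theorem}

The case $k=2$ contains Theorem~1 of~\cite{LSWW14}. For every fixed $k$, the bounds match up to a constant factor for all $n$, $r$, $r'$ and $q$. We also determine how the cost of the rank problem falls with the advantage.

\begin{theorem}\label{thm:adv}
There is an absolute constant $C^*$ with the following property. Let $k\ge2$, $0<\gamma\le1/3$ and $r_\gamma=r-\log_q(1/\gamma)$. If $r_\gamma\ge C^*2^k$, then $f=\scrank_{n,r,r'}$ satisfies
\[
\Q^k_{(1-\gamma)/2}(f)=\Omega(2^{-k}r_\gamma^2\log q)
\qquad\text{and}\qquad
\R^k_{(1-\gamma)/2}(f)=O(r_\gamma^2\log q).
\]
\end{theorem}

Thus, for fixed $k$ and large $r$, even advantage $q^{-0.99r}$ costs $\Omega_k(r^2\log q)$. Section~\ref{sec:la} also gives quadratic bounds for the determinant, and for a matrix whose rows are divided among the foreheads.

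When $k$ grows, our lower and upper bounds differ by a factor of about $2^k$, and we do not close this gap. For $n\ge2k$, the bound for $\scrank_{n,n-1,n}$ is $\Omega(L/2^k)$, where $L=n^2\log q$ is the length of one input. This is the same form as the best NOF bounds that we know for any polynomial-time computable function~\cite{BNS92,FG13}.

To prove these theorems we study the probability $g(j)$ that a protocol accepts a sum of $j$ random matrices of rank at most one. We show that $g(j)$ is very close to a polynomial of low degree in $q^{-j}$. For two players this follows from a bound on the Fourier $\ell_1$-norm of the acceptance probability, the quantity on which~\cite{SW12,LSWW14,SS24} rest. No such bound holds for three players, who can evaluate any quadratic form over $\F_2$ with three bits. We use induction on the number of players instead. We first convolve with a signed measure that annihilates the frequencies of low rank. One Cauchy--Schwarz step bounds the square of the result by a nonnegative function $H$ that involves one player fewer and has a tiny mean. Hence $H$ is small on average when $j$ is large, since the random sum is then nearly uniform. The induction hypothesis lets us \emph{extrapolate} this smallness to small $j$, where the sum has low rank. This gives an approximate linear recurrence for $g$, and solving it completes the induction.

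\medskip\noindent\emph{$s$-Player Lower Bounds:}
Let $\R^{s,t}_\delta$ denote randomized complexity with $s$ players when each bit is broadcast and may depend on any $t$ of the inputs.

\begin{theorem}\label{thm:coll}
Let $1\le t<s$ and $2\le k\le\min\{s,r+1\}$. Suppose that $k>t$ or $(s/t)^{k-1}\ge r^2\log q$. Then $f=\scrank_{n,r,r'}$ satisfies
\[
\R^{s,t}_{1/3}(f)=\Omega\!\left(\frac st\cdot\frac{(r-k+2)^2\log q}{k2^k}\right)
\qquad\text{and}\qquad
\R^{s,t}_{1/3}(f)=O\!\left(\frac st\, r^2\log q\right).
\]
Moreover, if $f$ is $\scrank_{n,n-1,n}$, $\scinv_n$ or $\scsls_{n,b}$, then $\R^{s,t}_{1/3}(f)=\Theta_t(sn^2\log q)$ for all $s>t$ and $n>t+1$.
\end{theorem}

The case $t=1$ contains the matrix bounds in Theorem~2 of~\cite{LSWW14}. The theorem can also be tight for large coalitions. If $s/t\ge(r^2\log q)^\eps$ for a fixed $\eps>0$, and $r$ is large, then the complexity of the rank problem is $\Theta_\eps((s/t)r^2\log q)$.

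\paragraph{Related Work:}
For two-player singularity over $\F_p$, the bound $\Omega(n^2\log p)$ is due to Chu and Schnitger~\cite{CS95} for deterministic protocols and to Sun and Wang~\cite{SW12} for randomized and quantum ones. The closest later work is~\cite{LSWW14} and~\cite{SS24}. The latter proves the two-player quantum bound $\Omega(r^2\log q)$ for advantage of order $q^{-r/3}$, settles the determinant problem, and extends both results to number-in-hand blackboard protocols. Wang~\cite{Wan26} studies two-player singularity over the integers.

We are not aware of an earlier NOF bound for these problems that is superlinear in $n$, even for three players. Writing the generalized inner product of Babai, Nisan and Szegedy~\cite{BNS92} as a determinant gives a linear bound. Plain discrepancy cannot give more than $O(n\log q)$, because two bits already achieve advantage $\Omega(q^{-r})$~\cite{SS24}. Nor can there be a general transfer from two players like the one in~\cite{LSWW14}. That framework also covers distinguishing Hamming weight $w$ from $w+2$ for a sum of vectors over $\F_2$. Three NOF players solve this with three bits, since $\binom{|z|}{2}\bmod 2$ is a quadratic form in $z$.

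Several of our ingredients have precedents. Lemma~\ref{lem:elim} adapts the Cauchy--Schwarz step of~\cite{BNS92} along the lines of Viola's analysis of sums of small-bias generators~\cite{Vio09}. Approximating a symmetrized acceptance probability by a polynomial goes back to Razborov~\cite{Raz03}, and witnesses that cancel low-rank frequencies appear in~\cite{SW12,LSWW14,SS24}. Discrepancy bounds were extended to quantum multi-player protocols in~\cite{LSS09,BBLV09}, and Cauchy--Schwarz arguments for entangled games appear in~\cite{BBBLL19}. Lemma~\ref{lem:sym} combines the symmetrization of Phillips, Verbin and Zhang~\cite{PVZ12} with a restriction to a few players, as in~\cite{PS20,KMZ20}. The upper bounds use standard ideas~\cite{CW09,HG91,Nis93,SS24}. The main new step is the induction by extrapolation in Theorem~\ref{thm:expand}.

\paragraph{Paper Organization:}
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:multi} gives the reductions in the number of players, which hold over any finite abelian group. Section~\ref{sec:rank} treats the rank problem and then the other linear algebra problems. Three elementary lemmas and the upper bounds are proved in the Appendix.

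\section{Preliminaries}\label{sec:prelim}

Logarithms without a base are binary. The letter $C$ denotes an absolute constant that may change from line to line. We use the estimates $\prod_{i\ge1}(1-q^{-i})>1/4$ and $\prod_{i\ge1}(1+q^{-i})<5/2$.

\medskip\noindent\textbf{Communication Complexity:}
Let $G$ be a finite abelian group and $f$ a partial Boolean function on $G$. The players must compute $f$ at the sum of their inputs. All protocols have public coins and a blackboard, and the output is a function of the coins and the board. The cost is a maximum over all inputs and coins. In a classical NOF protocol, the coins and the board determine who writes the next bit, and Player $i$ may use every input except $x_i$. In a $t$-collusion protocol, they determine a coalition of at most $t$ players, on whose inputs the next bit may depend.

In a quantum NOF protocol, Player $i$ has a finite-dimensional register $\cH_i$. The registers start in an arbitrary joint pure state that is independent of the input, and a one-qubit channel starts in $|0\rangle$. In each step one player applies a unitary to their register and the channel. It may depend on the coins, the board and the inputs that the player sees. The channel may then be measured in the standard basis, with the outcome written on the board. The coins, the board and the step number determine who acts, whether to measure and when to stop. The cost is the number of steps. Broadcasting a bit takes one step, and sending a qubit between any two players takes two.

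In all these models a constant error below $1/2$ can be reduced to any positive constant by repetition, and a nonconstant problem has cost at least $1$.

\medskip\noindent\textbf{Fourier Analysis:}
We write $F:G\to\mathbb C$ as $F=\sum_\chi\hat F(\chi)\chi$, where $\chi$ ranges over the characters of $G$. The mean of $F$ under the uniform distribution is $\E F$. For a signed measure $\sigma:G\to\mathbb R$, put
\[
\|\sigma\|_1=\sum_y|\sigma(y)|,\qquad
\tilde\sigma(\chi)=\sum_y\sigma(y)\chi(y),\qquad
F^\sigma(z)=\sum_y\sigma(y)F(z+y).
\]
Then $F^\sigma=\sum_\chi\tilde\sigma(\chi)\hat F(\chi)\chi$. Under convolution of measures, $\tilde\sigma$ is multiplicative and $\|\sigma\|_1$ is submultiplicative.

\section{Reductions for Multi-Player Communication}\label{sec:multi}

For $z\in G$, let $\E_{x\to z}$ denote the average over all $x\in G^k$ with $x_1+\dots+x_k=z$.

\begin{definition}
A \emph{$k$-cylinder product} is a function on $G^k$ of the form
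\[
\Phi(x)=\big\langle\psi,\,(A_1(x)\otimes\dots\otimes A_k(x))\,\psi\big\rangle,
\]
where $\psi\in\cH_1\otimes\dots\otimes\cH_k$ is a unit vector, and $A_i(x)$ is an operator of norm at most $1$ on $\cH_i$ that does not depend on $x_i$. The class $\cC_k(G)$ is the closed convex hull of the functions $z\mapsto\E_{x\to z}\Phi(x)$.
\end{definition}

Functions in $\cC_k(G)$ are bounded by $1$, and the class is closed under multiplication by scalars of modulus at most $1$. The class $\cC_1(G)$ consists of constants. For classical protocols one may take every $A_i(x)$ to be a scalar.

\begin{lemma}\label{lem:affine}
Let $F\in\cC_k(G)$, let $\Lambda:G'\to G$ be a homomorphism, and let $z_0\in G$. Then $z\mapsto F(\Lambda z+z_0)$ belongs to $\cC_k(G')$.
\end{lemma}
\begin{proof}
We may assume that $F$ comes from one product $\Phi$. If $x\in(G')^k$ has sum $z$, and $w\in G^k$ is uniform with sum $z_0$, then $(\Lambda x_i+w_i)_i$ is uniform with sum $\Lambda z+z_0$. For each $w$, the function $x\mapsto\Phi((\Lambda x_i+w_i)_i)$ is a cylinder product. Average over $w$.
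\end{proof}

For a protocol $\Pi$, let $F_\Pi(z)=\E_{x\to z}\Pr[\Pi\text{ accepts }x]$. The next lemma is the usual decomposition of Yao and Kremer~\cite{Yao93,Kre95}.

\begin{lemma}\label{lem:protocol}
If $\Pi$ is a $k$-player quantum NOF protocol of cost $c$, then $F_\Pi\in4^c\,\cC_k(G)$.
\end{lemma}
\begin{proof}
By convexity we may fix the coins. Expand the channel in the standard basis after every step. A sequence $\tau$ of channel values determines the board, and hence the acting players and the stopping time. There are at most $2^c$ complete sequences. The unnormalized final state for a given board is
\[
\sum_\tau (A_1^\tau(x)\otimes\dots\otimes A_k^\tau(x))\psi\otimes|\tau_{\rm last}\rangle,
\]
summed over the sequences consistent with that board. Here $A_i^\tau(x)$ is the ordered product of the blocks $\langle\tau_l|U_l|\tau_{l-1}\rangle$ of the unitaries $U_l$ applied by Player $i$. It has norm at most $1$ and does not depend on $x_i$. Summing the squared norms over accepting boards gives at most $4^c$ terms $\langle\psi,\bigotimes_iA_i^{\tau'}(x)^*A_i^\tau(x)\,\psi\rangle$, each of which is a cylinder product.
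\end{proof}

We now remove one player at the price of a square.

\begin{lemma}\label{lem:elim}
Let $k\ge2$, let $F\in\cC_k(G)$, and let $\sigma$ be a signed measure on $G$. There is $H\in\|\sigma\|_1^2\,\cC_{k-1}(G)$ such that
\[
|F^\sigma(z)|^2\le H(z)\ \text{ for all }z,\qquad\text{and}\qquad \E H\le\max_\chi|\tilde\sigma(\chi)|^2 .
\]
\end{lemma}
\begin{proof}
The set of $F$ for which such an $H$ exists is closed and convex, so assume that $F$ comes from one cylinder product. Write $x^y=(x_1,\dots,x_{k-1},x_k+y)$, and put
\[
\xi(x)=(A_1(x)\otimes\dots\otimes A_{k-1}(x)\otimes I)\psi,\qquad
\eta(x)=\sum_y\sigma(y)\xi(x^y),\qquad
H(z)=\E_{x\to z}\|\eta(x)\|^2 .
\]
Since $A_k(x^y)=A_k(x)$, we have $F^\sigma(z)=\E_{x\to z}\langle(I\otimes A_k(x)^*)\psi,\eta(x)\rangle$. Cauchy--Schwarz gives $|F^\sigma|^2\le H$. Parseval's identity in the variable $x_k$ gives
\[
\E H=\E_x\|\eta(x)\|^2\le\max_\chi|\tilde\sigma(\chi)|^2\cdot\E_x\|\xi(x)\|^2\le\max_\chi|\tilde\sigma(\chi)|^2 .
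\]
Finally, $\|\eta(x)\|^2=\sum_{y,y'}\sigma(y)\sigma(y')\langle\xi(x^{y'}),\xi(x^y)\rangle$. Fix $y$, $y'$ and $x_k$. As a function of $x_1,\dots,x_{k-1}$, the inner product is a $(k-1)$-cylinder product with operators $A_i(x^{y'})^*A_i(x^y)$, once $\cH_k$ is merged into $\cH_{k-1}$. These $k-1$ inputs are uniform with sum $z-x_k$. By Lemma~\ref{lem:affine}, the average over them lies in $\cC_{k-1}(G)$ as a function of $z$. Now average over $x_k$ and sum over $y,y'$.
\end{proof}

The last reduction passes from $s$ colluding players to $k$ foreheads.

\begin{lemma}\label{lem:sym}
Let $c=\R^{s,t}_{1/3}(f)$ and $2\le k\le s$. If $k>t$ or $c(t/s)^k\le1/20$, then $\R^k_{0.45}(f)\le20ckt/s$.
\end{lemma}
\begin{proof}
The $k$ players publicly choose a uniform $k$-subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,s\}$ and a uniform $w\in G^s$ with sum zero. Let $y$ be obtained from $w$ by adding $x_l$ to coordinate $i_l$ for each $l$. The players simulate an optimal collusion protocol on $y$. A bit from a coalition disjoint from $I$ is known to everybody and need not be written. A bit from a coalition that meets $I$ but omits some $i_l$ is written by Player $l$. The players abort if a coalition contains $I$, or if more than $20ckt/s$ bits would be written.

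For fixed $x$, the tuple $y$ is uniform with the same sum as $x$, and is independent of $I$. So the full execution of the collusion protocol is independent of $I$. Each of its coalitions meets $I$ with probability at most $kt/s$. It contains $I$ with probability at most $(t/s)^k$, and never does so if $k>t$. By Markov's inequality and a union bound, the players abort with probability at most $1/10$.
\end{proof}

\section{The \textsc{Rank} Problem}\label{sec:rank}

Section~\ref{sec:profiles} turns functions of matrices into sequences. Section~\ref{sec:expand} contains the induction on the number of players. Section~\ref{sec:rankproof} derives the bounds for rank, and Section~\ref{sec:la} those for the other problems.

\subsection{Rank Profiles}\label{sec:profiles}

Fix a nontrivial additive character $\omega$ of $\F_q$. The characters of $M_n$ are $\chi_S(z)=\omega(\tr(S\trans z))$ for $S\in M_n$, and we index Fourier coefficients by $S$. Let $\mu_j$ be the distribution of $UV$, where $U\in\F_q^{n\times j}$ and $V\in\F_q^{j\times n}$ are independent and uniform. Thus $\mu_0$ is the point mass at zero, and $\mu_j$ is the $j$-fold convolution of $\mu_1$. Let $\mu_\infty$ be the uniform distribution. Since $\E_{u,v}\,\omega(u\trans Sv)=\Pr_v[Sv=0]$, we have $\tilde\mu_j(S)=q^{-j\rk S}$.

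\begin{definition}
The \emph{profile} of $F:M_n\to\mathbb C$ is the sequence
\begin{equation}\label{eq:profile}
g(j)=\E_{z\sim\mu_j}F(z)=\sum_S\hat F(S)\,q^{-j\rk S},\qquad j=0,1,2,\dots .
\end{equation}
Its limit is $g(\infty)=\E F$.
\end{definition}

We may change the dimension, in either direction, almost without changing the beginning of a profile.

\begin{lemma}\label{lem:resize}
Let $F\in B\,\cC_k(M_n)$ have profile $g$, and suppose that $|F|\le1$. For every $N\ge1$ there is $F'\in B\,\cC_k(M_N)$ with $|F'|\le1$ whose profile $g'$ satisfies $|g'(j)-g(j)|\le4q^{j-N}$ for all $j\le N$.
\end{lemma}
\begin{proof}
Put $F'(z)=\E F(LzL')$ for independent uniform $L\in\F_q^{n\times N}$ and $L'\in\F_q^{N\times n}$. Lemma~\ref{lem:affine} gives $F'\in B\,\cC_k(M_N)$. If $U\in\F_q^{N\times j}$ and $V\in\F_q^{j\times N}$ both have rank $j$, then $LU$ and $VL'$ are independent and uniform, so $F'(UV)=g(j)$. A uniform $U$, or $V$, has smaller rank with probability at most $\sum_{l<j}q^{l-N}\le q^{j-N}$.
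\end{proof}

The next three lemmas are proved in Appendix~\ref{app:lemmas}. The first returns from profiles to exact ranks.

\begin{lemma}\label{lem:exact}
Let $F:M_n\to\mathbb C$ have profile $g$. For $r\le n$, let $a(r)$ be the average of $F$ over the matrices of rank $r$. Then
\[
|a(r)-\E F|\le C\max_{0\le j\le r}q^{j-r}|g(j)-g(\infty)|.
\]
\end{lemma}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $\lambda>0$, let $J\ge0$ be an integer, and let $Q(j)$ be a polynomial in $q^{-j}$ of degree at most $\lfloor\lambda\rfloor$. If $|Q(j)|\le Bq^{-\lambda j}$ for $j=J,\dots,J+\lfloor\lambda\rfloor$, then $|Q(j)|\le32Bq^{-\lambda j}$ for $0\le j\le J$.
\end{lemma}

For a sequence $w$, define
\[
\|w\|_{(\lambda)}=\sup_{j\ge0}q^{\lambda j}|w(j)|,\qquad (Tw)(j)=w(j+1),\qquad \Delta_d=\prod_{i=1}^d(T-q^{-i}).
\]
Let $\cP_\lambda$ be the span of the sequences $j\mapsto q^{-ij}$ for integers $1\le i<\lambda$. Call $\lambda$ \emph{admissible} if $\lambda=2^l/3$ for some $l\in\mathbb Z$. An admissible $\lambda$ has distance at least $1/3$ from every positive integer, and $\cP_\lambda$ is then the kernel of $\Delta_{\lfloor\lambda\rfloor}$.

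\begin{lemma}[Approximate recurrences]\label{lem:rec}
There is an absolute constant $K\ge1$ with the following property. Let $\lambda$ be admissible, let $d\ge\lfloor\lambda\rfloor$ be an integer, and let $B\ge5$. If $|w(j)|\le2$ for all $j$ and $\|\Delta_dw\|_{(\lambda)}\le B$, then $\|w-P\|_{(\lambda)}\le KBq^{\lambda d}$ for some $P\in\cP_\lambda$.
\end{lemma}

\subsection{Approximating Profiles by Polynomials}\label{sec:expand}

\begin{theorem}\label{thm:expand}
Put $C_0=(41K)^2$. Let $k\ge1$, let $\lambda$ be admissible with $2^k\lambda\le N$, and let $g$ be the profile of $F\in\cC_k(M_N)$. There is $P\in\cP_\lambda$ such that, for all $j\ge0$,
\[
|g(j)-g(\infty)-P(j)|\le C_0\,q^{-\lambda(j-m)},\qquad\text{where }m=k+7\sqrt{2^k\lambda N}.
\]
\end{theorem}
\begin{proof}
We use induction on $k$, with $m$ replaced by the smaller quantity
\[
m_k(\lambda)=\sum_{l=0}^{k-2}\big\lceil4\sqrt{2^l\lambda N}\,\big\rceil .
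\]
For $k=1$ the profile is constant, and we take $P=0$. Let $k\ge2$. Put $d=\lceil4\sqrt{\lambda N}\rceil$ and $m'=m_{k-1}(2\lambda)$. Then $m_k(\lambda)=m'+d$ and $d\ge4\lambda$. Write $w=g-g(\infty)$. We will show that
\begin{equation}\label{eq:goal}
\|\Delta_dw\|_{(\lambda)}\le41\sqrt{C_0}\,q^{\lambda m'}.
\end{equation}
Lemma~\ref{lem:rec} then gives $P\in\cP_\lambda$ with $\|w-P\|_{(\lambda)}\le41K\sqrt{C_0}\,q^{\lambda(m'+d)}=C_0q^{\lambda m_k(\lambda)}$, as required.

\emph{Removing a player.} Consider the convolution
\[
\sigma=(\mu_0-\mu_\infty)*(\mu_1-q^{-1}\mu_0)*\dots*(\mu_1-q^{-d}\mu_0).
\]
It has $\|\sigma\|_1<5$ and $\tilde\sigma(0)=0$. For $S\ne0$ we have $\tilde\sigma(S)=\prod_{i=1}^d(q^{-\rk S}-q^{-i})$. Hence $\tilde\sigma(S)=0$ when $\rk S\le d$, and $|\tilde\sigma(S)|\le q^{-d^2/2}$ for all $S$. By~\eqref{eq:profile}, the profile of $F^\sigma$ is $\Delta_dw$. Lemma~\ref{lem:elim} gives a nonnegative $H\in25\,\cC_{k-1}(M_N)$ with $\E H\le q^{-d^2}$. Its profile $h$ satisfies
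\begin{equation}\label{eq:square}
|\Delta_dw(j)|^2\le\E_{z\sim\mu_j}|F^\sigma(z)|^2\le h(j).
\end{equation}

\emph{The range $j\ge4N$.} At most $q^{2Ni}$ matrices have rank $i$, so $\sum_{S:\,\rk S=i}q^{-ji}\le q^{-ji/2}$ in this range. Since $|\hat F(S)\tilde\sigma(S)|\le1$,
\begin{equation}\label{eq:far}
|\Delta_dw(j)|\le\sum_{i>d}q^{-ji/2}\le q^{-jd/2}\le q^{-\lambda j}\qquad(j\ge4N).
\end{equation}
As $H\ge0$, we also have $|\hat H(S)|\le\E H$. The same count gives $h(j)\le2q^{-d^2}\le2q^{-16\lambda N}$ for $j\ge4N$. In particular,
\begin{equation}\label{eq:window}
h(j)\le2q^{-2\lambda j}\qquad(4N\le j\le5N).
\end{equation}

\emph{The range $j\le4N$.} Apply the induction hypothesis to $H/25$ with parameter $2\lambda$. It gives a polynomial $Q(j)$ in $q^{-j}$, of degree at most $\lfloor2\lambda\rfloor\le N$ and with constant term $h(\infty)$, such that
\[
\|h-Q\|_{(2\lambda)}\le B:=25C_0q^{2\lambda m'}.
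\]
By~\eqref{eq:window}, $|Q(j)|\le2Bq^{-2\lambda j}$ for $4N\le j\le5N$. Lemma~\ref{lem:extra} gives $|Q(j)|\le64Bq^{-2\lambda j}$ for $j\le4N$, and so $h(j)\le65Bq^{-2\lambda j}$ there. By~\eqref{eq:square},
\[
|\Delta_dw(j)|\le\sqrt{65B}\,q^{-\lambda j}\le41\sqrt{C_0}\,q^{\lambda m'}q^{-\lambda j}\qquad(j\le4N).
\]
Together with~\eqref{eq:far}, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{\texorpdfstring{$\scrank_{n,r,r'}$}{Rank}}\label{sec:rankproof}

We remove the dependence on the dimension by applying Theorem~\ref{thm:expand} at each scale separately. The first lemma handles ranks that are large compared with $2^k$.

\begin{lemma}\label{lem:large}
Let $\beta\ge0$, and let $F\in q^\beta\,\cC_k(M_n)$ have profile $g$ and satisfy $|F|\le1$. Put $j_0=\lceil10^7(2^k+\sqrt{2^k\beta})\rceil$. Then $|g(j)-g(\infty)|\le Cq^{j_0-j}$ for all $j$.
\end{lemma}
\begin{proof}
The claim is trivial for $j<j_0$. Fix $j\ge j_0$, and let $F'$ and $g'$ be given by Lemma~\ref{lem:resize} with $N=4j$. Let $\lambda$ be the largest admissible number that is at most $10^{-6}j/2^k$. Then $\lambda\ge4/3$, and the parameter $m$ of Theorem~\ref{thm:expand} is at most $k+0.014j$. Also $\beta/\lambda\le10^{-7}j$, because $2^k\beta\le10^{-14}j^2$. So the integers $\ell=\lceil m+\beta/\lambda\rceil$ and $d=\lfloor\lambda\rfloor$ satisfy $\ell+d\le j/10$.

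Put $w(l)=g'(\ell+l)-g'(\infty)$, so that $|w|\le2$. The space $\cP_\lambda$ is invariant under shifts. Theorem~\ref{thm:expand}, applied to $q^{-\beta}F'$, therefore gives $w=P+e$ with $P\in\cP_\lambda$ and $\|e\|_{(4/3)}\le\|e\|_{(\lambda)}\le C_0$. Since $\Delta_dP=0$, we get $\|\Delta_dw\|_{(4/3)}\le\frac52C_0$. Now apply Lemma~\ref{lem:rec} with the admissible parameter $4/3$. It gives a scalar $\alpha$ with
\[
|w(l)-\alpha q^{-l}|\le Cq^{-4(l-d)/3}\qquad(l\ge0).
\]
For $l\ge j-\ell$ the right side is at most $Cq^{-6j/5}$. At the points $j$, $j+1$ and $j+2$ we also have $|g-g'|\le4q^{2-3j}$. So at these three points $g$ is within $Cq^{-6j/5}$ of a sequence annihilated by $(T-q^{-1})(T-1)$.

Write $\delta(j)=g(j+1)-g(j)$. We have shown that
\[
|q^{j+1}\delta(j+1)-q^j\delta(j)|\le Cq^{1-j/5}\qquad\text{for every }j\ge j_0 .
\]
The right sides have bounded sum, and $|\delta(j_0)|\le2$. Hence $|\delta(j)|\le Cq^{j_0-j}$ for $j\ge j_0$. Summing these differences from $j$ to infinity proves the lemma.
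\end{proof}

The second lemma reaches down to rank $k-1$. Let $\eps_k(j)\le2$ be the supremum of $|g(j)-g(\infty)|$ over all $n$ and all profiles $g$ of functions in $\cC_k(M_n)$. It is nonincreasing in $j$, because $F^{\mu_1}$ has profile $Tg$ and lies in $\cC_k(M_n)$ whenever $F$ does. Put $\kappa=10^{-7}$.

\begin{lemma}\label{lem:small}
If $k\ge2$ and $\rho=j-k+2\ge1$, then $\eps_k(j)\le Cq^{-\kappa\min\{\rho,\,\rho^2/2^k\}}$.
\end{lemma}
\begin{proof}
We first show that, for an absolute constant $C_1\ge5$,
\begin{equation}\label{eq:first}
\eps_k(j)\le C_1q^{-\kappa\min\{j,\,j^2/2^k\}}\qquad(j\ge4k).
\end{equation}
Let $\lambda$ be the largest admissible number that is at most $\min\{1,10^{-6}j/2^k\}$. Then $\cP_\lambda=\{0\}$. For $J\ge j$, apply Lemma~\ref{lem:resize} and Theorem~\ref{thm:expand} with $N=4J$. Here $m\le k+0.014J\le J/2$, so
\[
|g(J)-g(2J)|\le2C_0q^{-\lambda J/2}+8q^{-2J}\le Cq^{-\lambda J/2}.
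\]
Put $u=q^{-\lambda j/2}$. If $u\le1/2$, summing over $J=j,2j,4j,\dots$ gives $|g(j)-g(\infty)|\le Cu$. If $u>1/2$, the same bound is trivial. Since $\lambda j/2\ge\kappa\min\{j,j^2/2^k\}$, this proves~\eqref{eq:first}.

Next apply Lemma~\ref{lem:elim} with $\sigma=\mu_1-\mu_\infty$. We have $\|\sigma\|_1\le2$ and $|\tilde\sigma|\le1/q$, and $F^\sigma$ has profile $Tg-g(\infty)$. Therefore $\eps_k(j+1)^2\le q^{-2}+4\eps_{k-1}(j)$. As $1+4C_1\le C_1^2$, for $0\le\theta\le2$ we obtain
\begin{equation}\label{eq:step}
\eps_{k-1}(j)\le C_1q^{-\theta}\quad\Longrightarrow\quad\eps_k(j+1)\le C_1q^{-\theta/2}.
\end{equation}

Starting from $\eps_1(0)=0$ and $\theta=2$, this gives $\eps_k(k-1)\le C_1q^{-4/2^k}$, which proves the lemma for $\rho<64$. For $\rho\ge64$, put $k_0=\min\{k,\lceil2\log\rho\rceil\}$, so that $2\le k_0\le\rho/4$. If $k_0=k$, use $\eps_k(j)\le\eps_k(\rho)$ and~\eqref{eq:first}. Otherwise $\rho^2/2^{k_0}\le1$, and~\eqref{eq:first} gives $\eps_{k_0}(\rho)\le C_1q^{-\kappa\rho^2/2^{k_0}}$. After $k-k_0$ applications of~\eqref{eq:step} we get $\eps_k(\rho+k-k_0)\le C_1q^{-\kappa\rho^2/2^k}$. This suffices, since $\rho+k-k_0\le j$.
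\end{proof}

Together, the two lemmas say that a cheap protocol cannot tell a random matrix of a given large rank from a uniform matrix.

\begin{theorem}\label{thm:accept}
Let $\Pi$ be a $k$-player quantum NOF protocol of cost $c$ on $M_n$. For $r\le n$, let $a(r)$ be the average of $F_\Pi$ over the matrices of rank $r$, and let $\rho=r-k+2$. Then
\begin{align}
|a(r)-\E F_\Pi|&\le q^{-r+C\left(2^k+\sqrt{2^kc/\log q}\right)},\label{eq:A}\\
|a(r)-\E F_\Pi|&\le C\,4^c\,q^{-(\kappa/4)\min\{\rho,\,\rho^2/2^k\}}\qquad\text{if }\rho\ge1.\label{eq:B}
\end{align}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:protocol}, Lemma~\ref{lem:large} applies to $F_\Pi$ with $\beta=2c/\log q$. Lemma~\ref{lem:exact} then gives~\eqref{eq:A}, after the constant factor is absorbed into the exponent.

Lemma~\ref{lem:exact} also bounds the left side by $C4^c\max_{j\le r}q^{j-r}\eps_k(j)$. If $r-j\ge\rho/2$, the term in the maximum is at most $2q^{-\rho/2}$. Otherwise $j-k+2>\rho/2$, and Lemma~\ref{lem:small} applies. This gives~\eqref{eq:B}.
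\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:adv}]
A protocol of cost $c$ and error $(1-\gamma)/2$ has $|a(r')-a(r)|\ge\gamma$. Apply~\eqref{eq:A} at $r$ and at $r'$, and take logarithms:
\[
r_\gamma\le1+C2^k+C\sqrt{2^kc/\log q}.
\]
If $C^*$ is large enough, then $1+C2^k\le r_\gamma/2$, and so $c=\Omega(2^{-k}r_\gamma^2\log q)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(a)]
Let $\rho=r-k+2\le r$. If $r\ge C^*2^k+2$, use Theorem~\ref{thm:adv} with $\gamma=1/3$, for which $r_\gamma\ge r-2$. Otherwise $\min\{\rho,\rho^2/2^k\}=\Omega(\rho^2/2^k)$. Applying~\eqref{eq:B} at $r$ and at $r'$ then gives $c+C=\Omega(2^{-k}\rho^2\log q)$. The additive constant can be dropped because $c\ge1$.
\end{proof}

\subsection{Linear Algebra Problems}\label{sec:la}

In the reductions below, the new matrix is an affine function of $z$ for each value of the public coins. So the new $i$th input can be computed from $x_i$ and the coins alone, and the reductions are valid in the NOF model.

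\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(b)]
As in~\cite{LSWW14}, we add a random border to an instance of the rank problem. When $q$ is small we do this over an extension field. Let $\nu=1$ if $q\ge8$, and $\nu=3$ otherwise. Put $\K=\F_{q^\nu}$ and $m=\lfloor n/\nu\rfloor-1$. If $q<8$ and $n<9k$, the claimed bound is at most a constant and there is nothing to prove. In all other cases $m-k+1\ge(n-k)/9>0$. By part~(a), it is enough to reduce $\scrank_{m,m-1,m}$ to $\scinv_n$.

Given $z\in M_m$, choose $y\in\K$ and $u,v\in\K^m$ publicly and uniformly, and form
\[
Z=\begin{pmatrix}y&u\trans\\ v&z\end{pmatrix},\qquad \det Z=y\det z-u\trans\adj(z)\,v .
\]
Let $\iota:\K\to M_\nu$ be the regular representation. Apply $\iota$ to every entry of $Z$ and pad with an identity block, to get $Z'\in M_n$. If $Z$ is invertible then so is $Z'$, and $(Z'^{-1})_{11}=\ell(\det z/\det Z)$. Here $\ell(w)=\iota(w)_{11}$ is a nonzero $\F_q$-linear form on $\K$.

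If $\rk z=m$, then $\det Z$ is uniform in $\K$. So with probability $1-1/q\ge1/2$, the matrix $Z'$ is invertible and the entry is nonzero. If $\rk z=m-1$, then $\adj(z)$ has rank one. So with probability $(1-1/|\K|)^2\ge3/4$, the matrix $Z'$ is invertible and the entry is zero. A protocol for $\scinv_n$ with error $0.01$ therefore answers ``nonzero'' with probability at least $0.49$ in the first case and at most $0.26$ in the second. A constant number of repetitions distinguishes the two.

For $\scsls_{n,b}$, fix an invertible matrix $W$ whose first column is $b$. Then $((Wz)^{-1}b)_1=(z^{-1})_{11}$, so $\scinv_n$ reduces to $\scsls_{n,b}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:coll}]
Let $c=\R^{s,t}_{1/3}(\scrank_{n,r,r'})$. We may assume that $c\le(s/t)r^2\log q/20$, since otherwise the bound holds. Then $k>t$ or $c(t/s)^k\le1/20$. Lemma~\ref{lem:sym}, error reduction and Theorem~\ref{thm:main}(a) give the first claim. The last claim follows in the same way from Theorem~\ref{thm:main} with $k=t+1$.
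\end{proof}

The next corollary extends the determinant bound of~\cite{SW12,SS24}. It needs no new witness, because~\eqref{eq:A} tolerates an advantage of order $1/q$.

\begin{corollary}
Let $y_0\ne y_1$ be elements of $\F_q$, and let $n\ge C2^k$ for a large enough absolute constant $C$. Distinguishing $\det z=y_0$ from $\det z=y_1$ has $\Q^k_{1/3}$-complexity $\Omega(2^{-k}n^2\log q)$.
\end{corollary}
\begin{proof}
Take a protocol of cost $c$. Before running it, multiply all inputs on the left and on the right by two independent uniform matrices of determinant one, and add a uniform tuple with sum zero. On matrices of rank at least $n-1$, the orbits of this multiplication are the level sets of the determinant. So the acceptance probability there is a function $\phi(\det z)$. Since $|\phi(y_0)-\phi(y_1)|\ge1/3$, some $y\ne0$ has $|\phi(y)-\phi(0)|\ge1/6$.

Run this procedure twice independently, with outputs $o_1,o_2\in\{0,1\}$, and accept with probability $\frac12+\frac12(o_1-\phi(0))(o_2-\phi(0))$. The new protocol has cost $O(c)$. On the same matrices, it accepts with probability $\frac12+\frac12(\phi(\det z)-\phi(0))^2$. Hence $a(n)-a(n-1)\ge1/(72q)$, and~\eqref{eq:A} gives the bound.
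\end{proof}

Finally, we consider the concatenation model.

\begin{corollary}
Let $n=km$ with $m\ge k$, and let each forehead carry $m$ rows of an $n\times n$ matrix. Distinguishing rank $n-1$ from rank $n$ has $\Q^k_{1/3}$-complexity $\Omega(2^{-k}(m-k+1)^2\log q)$, which is $\Omega_k(n^2\log q)$.
\end{corollary}
\begin{proof}
Let $E_1,\dots,E_{k-1}$ be the blocks of $m$ consecutive rows of $I_{(k-1)m}$, and let $E_k=-\sum_{i<k}E_i$. Given $x_1,\dots,x_k\in M_m$, put the rows $(x_i\mid E_i)$ on forehead $i$. Adding the other block rows to the last one turns it into $(z\mid0)$. So the matrix has rank $(k-1)m+\rk z$, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\appendix
\section{Proofs of the Lemmas on Profiles}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Subtracting a constant, we may assume that $\E F=0$. For a function $v$ on $\{0,\dots,n\}$, let $(\mathsf Av)(j)=\E\,v(\rk U)$, where $U\in\F_q^{n\times j}$ is uniform. The distribution $\mu_j$ is invariant under multiplication by invertible matrices on both sides, so it is uniform on each rank. Given $V$ of rank $i$, the rank of $UV$ is distributed as that of a uniform $n\times i$ matrix. Hence $g(j)=(\mathsf A^2a)(j)$ for $j\le n$. It therefore suffices to prove that, for every $v$,
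\begin{equation}\label{eq:inv}
\max_{j\le r}q^j|v(j)|\le48\max_{j\le r}q^j|(\mathsf Av)(j)|.
\end{equation}

Put $\pi_i=\prod_{l=0}^{i-1}(q^n-q^l)\ge q^{ni}/4$. There are $\binom ji_q\pi_i$ matrices of size $n\times j$ and rank $i$, where $\binom ji_q\le4q^{i(j-i)}$ is the Gaussian binomial coefficient. Thus $q^{nj}(\mathsf Av)(j)=\sum_{i}\binom ji_q\pi_iv(i)$. By $q$-binomial inversion,
\[
\pi_jv(j)=\sum_{i=0}^j(-1)^iq^{\binom i2}\binom ji_q\,q^{n(j-i)}(\mathsf Av)(j-i).
\]
For $j\le n$ we have $\binom i2+i(j-i)-ni\le-\binom i2-i$. Therefore
\[
q^j|v(j)|\le16\sum_{i=0}^jq^{-\binom i2}\,q^{j-i}|(\mathsf Av)(j-i)|.
\]
Since $\sum_{i\ge0}2^{-\binom i2}<3$, this gives~\eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
Let $D=\lfloor\lambda\rfloor$. Put $u_i=q^{-J-i}$ for $0\le i\le D$, and $u=q^{-j}\ge u_0$. Since $|u_i-u_l|=\max\{u_i,u_l\}(1-q^{-|i-l|})$, we have $\prod_{l\ne i}|u_i-u_l|\ge2^iu_i^D/16$. Also $|u-u_l|\le u$. Lagrange interpolation gives
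\[
|Q(j)|\le\sum_{i=0}^DBu_i^\lambda\cdot16\cdot2^{-i}(u/u_i)^D\le32Bu^\lambda,
\]
where the last step uses $(u/u_i)^D\le(u/u_i)^\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Let $D=\lfloor\lambda\rfloor$, and let $K_i=(1-q^{-|i-\lambda|})^{-1}$ for $i\ge1$. Because $\lambda$ is admissible,
\[
\prod_{i\ge1}K_i\le K:=\prod_{l\ge0}(1-2^{-l-1/3})^{-2}<\infty.
\]
Put $w_i=\Delta_iw$, and note that $|w_i(0)|<5$. We undo the factors of $\Delta_d$ one at a time.

For $D<i\le d$ we solve forwards, using $w_{i-1}(j+1)=q^{-i}w_{i-1}(j)+w_i(j)$. Suppose that $\|w_i\|_{(\lambda)}\le B'$ with $B'\ge5$, and put $B''=q^\lambda K_iB'$. Then $|w_{i-1}(0)|\le B''$ and $q^{\lambda-i}B''+q^\lambda B'=B''$. Induction on $j$ gives $\|w_{i-1}\|_{(\lambda)}\le B''$. Hence
\[
\|w_D\|_{(\lambda)}\le Bq^{\lambda(d-D)}\prod_{i>D}K_i .
\]

For $1\le i\le D$ we solve backwards. Put $v_D=w_D$, and define
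\[
v_{i-1}(j)=-\sum_{l\ge0}q^{i(l+1)}v_i(j+l).
\]
The series converges because $i<\lambda$. It satisfies $(T-q^{-i})v_{i-1}=v_i$ and $\|v_{i-1}\|_{(\lambda)}\le q^\lambda K_i\|v_i\|_{(\lambda)}$. Thus $\|v_0\|_{(\lambda)}\le KBq^{\lambda d}$ and $\Delta_D(w-v_0)=0$. Take $P=w-v_0$.
\end{proof}

\section{Upper Bounds}\label{app:upper}

The bound $O(n^2\log q)$ in Theorem~\ref{thm:main}(b) follows by writing $x_1$ on the board, after which Player~1 knows $z$. The bound $O(sn^2\log q)$ in Theorem~\ref{thm:coll} follows by writing all the inputs.

\paragraph{Compression.}
Let $1\le d\le r+1$, and choose public uniform $L\in\F_q^{d\times n}$ and $L'\in\F_q^{n\times d}$. NOF players can test whether $LzL'$ is invertible with $O(d^2\log q)$ bits: Player~2 writes $Lx_1L'$ and Player~1 answers. Colluding players can do it with $O((s/t)d^2\log q)$ bits, by forming $\lceil s/t\rceil$ groups that each write a partial sum. If $\rk z=j$, the test succeeds with probability
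\[
p_j=\prod_{l=1}^d(1-q^{-l})\prod_{l=0}^{d-1}(1-q^{l-j}).
\]
We have $p_{r'}\ge p_{r+1}\ge1/16$. For $d=r+1$ we have $p_r=0$. A constant number of repetitions then gives the bound $O(r^2\log q)$ in Theorem~\ref{thm:main}(a) and the bound $O((s/t)r^2\log q)$ in Theorem~\ref{thm:coll}.

For general $d$ we have $p_r/p_{r+1}=(1-q^{d-1-r})/(1-q^{-1-r})$, so $p_{r'}-p_r\ge q^{d-1-r}/32$. With probability $1/2$, output the result of the test. Otherwise accept with probability $1-(p_r+p_{r'})/2$. The error is
\[
\tfrac12-\tfrac14(p_{r'}-p_r)\le\tfrac12(1-q^{d-7-r}).
\]
For Theorem~\ref{thm:adv}, take $d=\lceil r_\gamma\rceil+7$ if this is at most $r+1$. Otherwise $r=O(r_\gamma)$, and the protocol with error $1/3$ suffices.

\paragraph{Low degree.}
Let $p$ be a public polynomial of degree less than $k$ in the entries of $z$. Every monomial of $p(x_1+\dots+x_k)$ omits some input. So $p(z)=y_1+\dots+y_k$, where Player $i$ knows $y_i$. The players choose a public uniform $u\in\F_q$, and Player $i$ writes the argument of $\omega(uy_i)$ to within $1/(10k)$. This takes $O(k\log k)$ bits and determines the argument of $\omega(up(z))$ to within $1/10$. If $p(z)=0$, then $\omega(up(z))=1$. Otherwise it is uniform in the image of $\omega$, and its real part is nonpositive with probability at least $1/3$. So the players can test whether $p(z)=0$, with any constant error, at cost $O(k\log k)$.

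For $\scrank_{n,r,r'}$ with $r<k-1$, apply this test to $\det(LzL')$ with $d=r+1$, for a constant number of independent pairs $L,L'$. For $\scinv_n$ and $\scsls_{n,b}$ with $n\le k$, apply it to $\adj(z)_{11}$ and $(\adj(z)b)_1$ respectively, which have degree at most $n-1$. This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:adv} and~\ref{thm:coll}.

\end{document}
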